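# A Denjoy theorem for traveling fronts in space-time periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulsating fronts in space-time periodic media are known to exist, but outside the KPP class their profiles were not known to be continuous or unique. We prove that every monotone front is continuous and strictly increasing unless its speed lies in an explicit countable set of resonances. This holds in every dimension and direction, for every $C^{1,1}$ nonlinearity, including at the minimal speed. Under linear conditions on the limiting states we also prove uniqueness. For supercritical monostable fronts we obtain exact asymptotics, a classification, and criteria for $C^1$ regularity. A smooth example shows that at a resonant minimal speed there may be no continuous front at all.

## 1. Introduction

### 1.1 Setting

Write $X=(t,x)\in\mathbb R^{1+N}$ and let $O$ be the origin. "Periodic" means invariant under $\Gamma=T\mathbb Z\times L_1\mathbb Z\times\dots\times L_N\mathbb Z$. We study

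$$\mathcal Pu:=\partial_tu-\nabla\cdot(A(t,x)\nabla u)+q(t,x)\cdot\nabla u=f(t,x,u).\tag{1}$$

Throughout we assume the following.

- $A$ is symmetric and uniformly elliptic, and $A,\nabla_xA,q$ are periodic and Hölder continuous.
- $f(\cdot,0)=0$, and (1) has a positive periodic solution $p$.
- For $0\le u\le p$, the functions $f$ and $f_u$ are periodic and Hölder continuous, and $f_u$ is $K$-Lipschitz in $u$.

We extend $f$ affinely in $u$ outside $[0,p]$, so that $f_u$ stays $K$-Lipschitz.

Fix a unit vector $e$. For a speed $c$ put $\xi(X)=x\cdot e+ct$. A *strip* is a set $\{|\xi|\le R\}$.

- A **wave** of speed $c$ is an entire solution $0\le u\le p$ with $u\to0$ as $\xi\to-\infty$ and $u-p\to0$ as $\xi\to+\infty$, uniformly.
- A **pulsating front** [N1] is a measurable function $\phi(z,X)$, periodic in $X$, with $0\le\phi\le p$ and uniform limits $0$ and $p$ as $z\to-\infty$ and $z\to+\infty$, such that $U_y(X):=\phi(y+\xi(X),X)$ solves (1) for almost every $y$.
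- A **monotone front** is a pulsating front for which $U_y$ solves (1) for every $y$ and is nondecreasing in $y$.

Through $\phi(z,X)=U_{z-\xi(X)}(X)$, a monotone front is the same as a nondecreasing family of entire solutions with $U_{-\infty}=0$, $U_{+\infty}=p$ and

$$U_y(\cdot+\gamma)=U_{y+\xi(\gamma)}\qquad(\gamma\in\Gamma).\tag{2}$$

We use the following facts from [N2] and [N1, §3.2]. For a periodic Hölder function $b$ and $s\in\mathbb R$, there is a unique pair $(k_b(s),\psi_s)$, with $\psi_s$ periodic and $\min\psi_s=1$, such that

$$(\mathcal P-b)(\psi_se^{sx\cdot e})=k_b(s)\psi_se^{sx\cdot e}.$$

The function $k_b$ is concave and analytic, and $k_b(s)\le C-s^2/C$. Hence

$$E_s:=\psi_se^{s\xi}\quad\text{satisfies}\quad(\mathcal P-b)E_s=\alpha(s)E_s,\qquad\alpha(s):=k_b(s)+cs,$$

and $\alpha$ is strictly concave. Put $c(b)=\inf_{s>0}(-k_b(s)/s)$ and

$$\mu=f_u(\cdot,0),\qquad \eta=\sup_{0<u<p}\frac{f(\cdot,u)}u,\qquad\bar\mu=\max_{0\le u\le p}f_u(\cdot,u).$$

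Unless stated otherwise, $b=\mu$. If $k_\mu(0)<0$ and $c>c(\mu)$, then $\alpha$ has two zeros $0<\lambda<\Lambda$. We then fix $\nu\in(\lambda,\min\{2\lambda,\Lambda\})$, so that $\alpha(\nu)>0$.

Two further hypotheses are used only where stated.

**(M)** $k_\mu(0)<0$, and $0,p$ are the only periodic solutions between $0$ and $p$.

**(S)** $p$ is linearly stable: $k_{f_u(\cdot,p)}(0)>0$. We denote its periodic principal eigenfunction by $\chi$.

Nadin's monostability hypotheses imply (M). Condition (S) holds, for instance, if $p\equiv1$ and $f_u(\cdot,1)<0$.

### 1.2 Previously known results

Following Nolen, Rudd and Xin [NRX], Nadin [N1] proved that monostable fronts exist for $c\ge c(\eta)$ and do not exist for $c<c(\mu)$. Existence for every speed at or above the minimal one is due to Weinberger [W] for the period map. Fang, Yu and Zhao [FYZ] proved it for monotone semiflows in one-dimensional habitats. These constructions give monotone profiles that may have jumps.

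Nadin obtained Lipschitz profiles when $f/u$ is nonincreasing [N1, Theorem 2.8], and exact exponential asymptotics when $f\le\mu u$. He noted that his regularity proof fails for other $f$, even at large speeds, and suggested that the restriction is only technical. Shen's stability theory [Sh] also concerns Fisher–KPP equations.

In time-independent media with $c\ne0$, a shift in $y$ is a shift in time, so regularity is automatic. For that setting see [BH, H, HR]. Speed locking and its link with circle maps are known in discrete models [CAV, WMGK]. Ding, Liang and Xu [DLX] reduce certain time-independent bistable problems to circle flows.

I know of no general continuity or uniqueness theorem outside the KPP class for media that depend on both $t$ and $x$.

### 1.3 New results

Call $c$ **nonresonant** if

$$cT\notin\mathbb QL_1e_1+\dots+\mathbb QL_Ne_N,$$

where the $e_i$ are the coordinates of $e$. Only countably many speeds are resonant. Call $e$ **rational** if $\sum_i\mathbb ZL_ie_i$ is discrete. For $N=1$ the direction is rational, and nonresonance means $cT/L_1\notin\mathbb Q$.

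**Theorem 1.** Let $c$ be nonresonant.

(a) Every monotone front of speed $c$ is continuous and strictly increasing in $z$.

(b) If (S) holds and $k_\mu(0)\neq0$, then any two monotone fronts of speed $c$ differ by a shift in $z$.

Part (a) needs no sign or stability condition. Both parts cover bistable fronts and monostable fronts of minimal speed, whether pushed or pulled.

**Theorem 2.** Assume (M), and let $c^*$ be the infimum of the speeds of waves.

(a) $c^*$ is finite, and a monotone front exists exactly when $c\ge c^*$. For every $c>c^*$ there is one with

$$|\phi(z,X)-\psi_\lambda(X)e^{\lambda z}|\le Ce^{\nu z}.\tag{3}$$

Now assume also (S), let $c>c^*$, and let $\phi$ be this front.

(b) If $c$ is nonresonant or $c>c(\bar\mu)$, then every wave of speed $c$ is one of the $U_y$. If $c$ is nonresonant, then every pulsating front of speed $c$, monotone or not, equals a shift of $\phi$ almost everywhere.

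(c) If $c$ is nonresonant and $e$ is rational, or if $c>c(\bar\mu)$, then $\phi\in C^1\cap W^{1,\infty}$ and $\partial_z\phi>0$.

The first sentence of (a) is known in substance [W, FYZ]. We obtain it as a by-product of proving (3) without a KPP condition.

**Theorem 3.** Let $e$ be rational and let $c>0$ be any resonant speed. There is a smooth periodic $f$, with $f(\cdot,0)=f(\cdot,1)=0$, $f>0$ for $0<u<1$, and $f_u(\cdot,0)>0>f_u(\cdot,1)$, such that $u_t=\Delta u+f$ has $c^*=c$ and has no continuous pulsating front of speed $c$.

So Nadin's regularity theorem becomes false if its hypothesis on $f/u$ is simply removed. For rational directions and positive speeds, the exceptional set in Theorem 1(a) cannot be reduced.

The proof of Theorem 1(a) treats a jump of the profile like a wandering interval of a circle diffeomorphism. It adapts the idea of Schwartz's proof [Sc] of Denjoy's theorem: an interval whose iterates have summable lengths can be enlarged. We also use Pinchover's description of minimal positive solutions [P] and the sliding method [BN].

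## 2. Linear tools

We use Schauder estimates without comment to extract locally convergent sequences of solutions. Put

$$V[u,v]=\int_0^1f_u(\cdot,u+s(v-u))\,ds,$$

so that $f(\cdot,u)-f(\cdot,v)=V[u,v](u-v)$. Let $\Gamma_+$ be the set of $\gamma\in\Gamma$ with positive time component. Fix $\gamma_0\in\Gamma$ with zero time component and $d:=\xi(\gamma_0)>0$. If $e$ is rational, choose it so that $\sum_i\mathbb ZL_ie_i=d\mathbb Z$.

Let $w\ge0$ be an entire solution of $\mathcal Pw=Vw$ with $V$ bounded. The parabolic Harnack inequality gives

$$w(X)\le Cw(X+Q)\quad\text{for all }X\text{ and all }Q\text{ in a given compact subset of }\{t>0\}.\tag{4}$$

The constant depends on $V$ only through $\|V\|_\infty$. Iterating with steps $Q$ of time component $1$ and $|\xi(Q)|\le1$, we get

$$\sup_{\xi=z'}w\le Ce^{C|z-z'|}\sup_{\xi=z}w,\qquad\inf_{\xi=z'}w\le Ce^{C|z-z'|}\inf_{\xi=z}w.\tag{5}$$

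In particular, if $u$ is a wave, then $u$ and $p-u$ have positive infimum on each strip.

**Lemma 1.** Let $\Omega$ be $\mathbb R^{1+N}$ or a half-space $\{\pm\xi>R\}$. Let $V$ be bounded, let $\kappa>0$, and let the weight $\rho>0$ satisfy $\mathcal P\rho\ge(V+\kappa)\rho$ in $\Omega$. Suppose that $w$ is bounded above and $w\le C\rho$ in $\Omega$, that $w\le0$ on $\partial\Omega$, and that $\mathcal Pw\le Vw$ where $w>0$. Then $w\le0$ in $\Omega$.

*Proof.* The maximum principle gives $w\le Ce^{-\kappa(t-t_0)}\rho$ for $t\ge t_0$. Let $t_0\to-\infty$. ∎

**Lemma 2.** Let $u_1$ be a subsolution and $u_2$ a supersolution of (1), both entire and between $0$ and $p$. The following hold for some $\delta_0>0$ independent of $u_1,u_2,R$.

(i) Assume (S). If $u_2\ge p-\delta_0$ on $\{\xi\ge R\}$ and $u_1\le u_2$ on $\{\xi=R\}$, then $u_1\le u_2$ on $\{\xi\ge R\}$.

(ii) Assume $k_\mu(0)<0$ and $c>c(\mu)$. If $u_1\le\delta_0$ and $u_1-u_2\le CE_\nu$ on $\{\xi\le-R\}$, and $u_1\le u_2$ on $\{\xi=-R\}$, then $u_1\le u_2$ on $\{\xi\le-R\}$.

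*Proof.* Where $u_1>u_2$, the potential $V[u_1,u_2]$ is at most $f_u(\cdot,p)+K\delta_0$ in case (i), and at most $\mu+K\delta_0$ in case (ii). Apply Lemma 1 with weight $\chi$ or $E_\nu$ respectively. ∎

**Lemma 3.** Let $b$ be periodic and Hölder continuous. Every entire solution $v\ge0$ of $\mathcal Pv=bv$ that is bounded on each strip has the form $v=\sum_{\alpha(s)=0}a_sE_s$ with $a_s\ge0$. The sum has at most two terms.

*Proof.* Suppose $v\not\equiv0$, and choose a continuous $g>0$ with $\int gv=1$. Let $\mathcal K$ be the set of entire solutions $h\ge0$ with $\int gh\le1$. It is convex and metrizable for locally uniform convergence. It is compact by (4) and Fatou's lemma. By Choquet's theorem, $v=\int h\,d\pi(h)$ for a probability measure $\pi$ on the extreme points of $\mathcal K$.

Let $h\not\equiv0$ be extreme. Then every solution between $0$ and $h$ is a multiple of $h$. For $\gamma\in\Gamma_+$, (4) gives $h(\cdot-\gamma)\le Ch$, so $h(\cdot-\gamma)$ is a positive multiple of $h$. Since $\Gamma_+$ generates $\Gamma$, there is a linear form $\ell_h$ with

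$$h(\cdot+\gamma)=e^{\ell_h(\gamma)}h\qquad(\gamma\in\Gamma).$$

With (4), this also shows $h>0$.

Given $Q\in\ker\xi$, take $\gamma_n\in\Gamma$ at bounded distance from $nQ$. The numbers

$$v(\gamma_n)=\int h(O)e^{\ell_h(\gamma_n)}\,d\pi(h)$$

are bounded. By Fatou's lemma, $\ell_h(Q)\le0$ for almost every nonzero $h$. Applying this to a basis of $\ker\xi$ and its negative gives $\ell_h=s\xi$ for some $s=s(h)$. Then $he^{-s\xi}$ is a positive periodic eigenfunction. So $\alpha(s)=0$ and $h$ is a multiple of $E_s$. ∎

## 3. Continuity: proof of Theorem 1(a)

Nonresonance has two consequences. First, elements of $\Gamma$ with different time components have different values of $\xi$. Second, $\xi(\Gamma_+)$ is dense in $\mathbb R$, since $cT/d$ is irrational.

Fix $y$. The one-sided limits $u^\pm=U_{y\pm0}$ are entire solutions. For $h>0$ put

$$w=u^+-u^-\ge0,\qquad D=U_{y+h}-u^+\ge0.$$

By (2), $w(X+\gamma)$ is the jump of the monotone function $y'\mapsto U_{y'}(X)$ at $y+\xi(\gamma)$. We must show $w\equiv0$.

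**Step 1: $D$ controls every bounded increment.** Given $B>0$, cover $[y-B,y+B]$ by finitely many intervals $[y+\frac h2,y+h]-\xi(\gamma_i)$ with $\gamma_i\in\Gamma_+$. Monotonicity, (2) and (4) give

$$U_{y+B}-U_{y-B}\le\sum_i(U_{y+h}-U_{y+h/2})(\cdot-\gamma_i)\le C_{B,h}\,D\quad\text{on }\mathbb R^{1+N}.\tag{6}$$

On a given strip, the left side is at least $\frac12\min p$ when $B$ is large. So $D$ has positive infimum on every strip. In particular $U_{y+h}>U_y$.

**Step 2: the jump is integrable in time.** Let $\omega(t)=\sup_xw(t,x)$, a continuous function. By (4), for each $n\in\mathbb Z$ there is $\gamma_n\in\Gamma$ with time component $(n+2)T$ such that

$$\sup_{[nT,(n+1)T]}\omega\le Cw(\gamma_n).$$

The numbers $\xi(\gamma_n)$ are distinct. So the $w(\gamma_n)$ are jumps of $y'\mapsto U_{y'}(O)$ at distinct points, and $\sum_nw(\gamma_n)\le p(O)$. Therefore

$$\int_{\mathbb R}\omega<\infty,\qquad\omega(t)\to0\ \text{ as }t\to-\infty.\tag{7}$$

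**Step 3: $w(t,\cdot)\le D(t,\cdot)$ on $\mathbb R^N$ for all sufficiently negative $t$.** Otherwise there are $X_n=(t_n,x_n)$ with $t_n\to-\infty$ and $w(X_n)>D(X_n)$. By Step 1 and (7), $|\xi(X_n)|\to\infty$. Along a subsequence, $\xi(X_n)$ has constant sign, and $X_n=\gamma_n+Q_n$ with $\gamma_n\in\Gamma$ and $Q_n\to Q$. Set

$$v_n=w(\cdot+\gamma_n)/D(X_n).$$

Let $F\subset\Gamma$ be a finite set on which $\xi$ is injective and takes values in $(-B,B)$. A sum of distinct jumps is at most the total increment. So (6), evaluated at $X_n$, gives

$$\sum_{\gamma\in F}v_n(Q_n+\gamma)\le C_{B,h}.\tag{8}$$

Taking singletons for $F$ and using (4), we see that the $v_n$ are uniformly bounded on each strip.

A subsequence converges to an entire solution $v\ge0$ of $\mathcal Pv=bv$, where $b=f_u(\cdot,0)$ or $b=f_u(\cdot,p)$ according to the sign of $\xi(X_n)$. This $v$ is bounded on strips and $v(Q)\ge1$. By Lemma 3, it has positive infimum on every strip.

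On the other hand, (8) gives $\sum_{\gamma\in F}v(Q+\gamma)\le C_{1,h}$ for $B=1$. Since $\xi(\Gamma)$ is dense, $F$ can have arbitrarily many elements. This is a contradiction.

**Step 4: enlarging the jump.** By (7) we may define

$$\theta(t)=\exp\Big(-2K\int_{-\infty}^t\omega\Big)\in(0,1],\qquad\underline u=u^++\theta w.$$

Neither function depends on $h$. The potentials $V[u^-,u^+]$ and $V[u^+,\underline u]$ differ by at most $2Kw$. Hence

$$\mathcal P\underline u-f(\cdot,\underline u)=\theta'w+\theta w\big(V[u^-,u^+]-V[u^+,\underline u]\big)\le(\theta'+2K\omega\theta)w=0.$$

So $\underline u$ is a bounded subsolution. By Step 3, $\underline u\le u^++D=U_{y+h}$ at all sufficiently negative times. By comparison, this holds at all times. Letting $h\downarrow0$ gives $u^++\theta w\le u^+$, so $w\equiv0$.

Thus $y\mapsto U_y$ is continuous for locally uniform convergence, and $\phi(z,X)=U_{z-\xi(X)}(X)$ is continuous. ∎

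Note that a continuous front is uniformly continuous, by periodicity and the limits in $z$.

## 4. Uniqueness: proof of Theorem 1(b)

Let $\phi,\tilde\phi$ be monotone fronts of speed $c$. By part (a), both are continuous and strictly increasing in $z$.

**Claim.** If $\tilde\phi(z_0,\cdot)\le\phi(z_0+\sigma,\cdot)$, then $\tilde\phi(z,\cdot)\le\phi(z+\sigma,\cdot)$ for all $z\ge z_0$.

Choose $R>z_0$ with $\phi(R+\sigma,\cdot)\ge p-\delta_0$. Let $\sigma^*\ge\sigma$ be minimal such that $\tilde\phi(z,\cdot)\le\phi(z+\sigma^*,\cdot)$ for $z\in[z_0,R]$. By Lemma 2(i), applied to $\tilde U_y$ and $U_{y+\sigma^*}$ for each $y$, this inequality holds for all $z\ge z_0$.

Suppose $\sigma^*>\sigma$. Then the inequality is strict at $z=z_0$, and by compactness it is an equality at some $(z_1,X_1)$ with $z_1>z_0$. For $y=z_1-\xi(X_1)$, the function $U_{y+\sigma^*}-\tilde U_y$ is nonnegative in $\{\xi+y\ge z_0\}$, positive on the boundary, and zero at an interior point. This contradicts the strong maximum principle and proves the claim.

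Suppose that $\tilde\phi$ is not a shift of $\phi$. Each $\phi(\cdot,X)$ is a bijection onto $(0,p(X))$. So there are $\sigma_1<\sigma_2$ and points $(z_i,X_i)$ with $\tilde\phi(z_i,X_i)=\phi(z_i+\sigma_i,X_i)$ for $i=1,2$.

For $\sigma\in(\sigma_1,\sigma_2)$, the difference $\tilde\phi(z,X)-\phi(z+\sigma,X)$ has opposite signs at these two points. By the claim, and by the claim with the fronts exchanged,

$$\tilde\phi(z,\cdot)-\phi(z+\sigma,\cdot)\ \text{ has a zero whenever }z\le\min\{z_1,z_2\},\ \sigma\in(\sigma_1,\sigma_2).\tag{9}$$

We now rescale the tails. Put $\varepsilon_n=U_{-n}(O)+\tilde U_{-n}(O)$. Given $B$, each $X$ with $\xi(X)\le B$ is congruent modulo $\Gamma$ to a point $X'$ in a fixed compact subset of $\{t<0,\ \xi\ge B\}$. By monotonicity and (4),

$$U_{-n}(X)\le U_{-n}(X')\le C_B\,\varepsilon_n.$$

The same holds for $\tilde U_{-n}$. By Lemma 3, along a subsequence,

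$$U_{-n}/\varepsilon_n\to\sum_{\alpha(s)=0} a_sE_s,\qquad\tilde U_{-n}/\varepsilon_n\to\sum_{\alpha(s)=0}\tilde a_sE_s$$

locally uniformly. The two limits sum to $1$ at $O$, so the coefficients are not all zero.

Using (2), the density of $\xi(\Gamma)$ and monotonicity in $z$, we deduce that

$$\phi(z-n,X)/\varepsilon_n\to\sum a_s\psi_s(X)e^{sz}$$

uniformly in $X$ and locally uniformly in $z$. The same holds for $\tilde\phi$. So by (9), for every $z\in\mathbb R$ and $\sigma\in(\sigma_1,\sigma_2)$, the function

$$X\mapsto\sum_{\alpha(s)=0}(\tilde a_s-a_se^{s\sigma})\psi_s(X)e^{sz}$$

has a zero. If any coefficient were nonzero, one term would dominate uniformly in $X$ as $z\to+\infty$, and there would be no zero. Hence $\tilde a_s=a_se^{s\sigma}$ for all $\sigma\in(\sigma_1,\sigma_2)$.

Since $\alpha(0)=k_\mu(0)\ne0$, each $s$ in the sum is nonzero. Therefore all $a_s$ and $\tilde a_s$ vanish, a contradiction. ∎

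## 5. Monostable fronts: proof of Theorem 2(a)

Assume (M).

**Lemma 4.** If $u$ is a wave of speed $c$, then $c\ge c(\mu)$. If $c>c(\mu)$, then $|u-aE_\lambda|\le CE_\nu$ for some $a=a(u)\ge0$.

*Proof.* Let $M(z)=\sup_{\xi=z}u$. Given $z_n\to-\infty$, choose $X_n$ with $\xi(X_n)=z_n$ and $u(X_n)/M(z_n)\to1$. Along a subsequence, $X_n=\gamma_n+Q_n$ with $\gamma_n\in\Gamma$ and $Q_n\to Q$. By (5) and Lemma 3, along a further subsequence,

$$u(\cdot+\gamma_n)/M(z_n)\to v=\sum_{\alpha(s)=0} a_sE_s,\qquad v(Q)=1.$$

So $\alpha$ has a zero, and along this subsequence

$$\liminf M(z_n\pm d)/M(z_n)\ge v(Q\pm\gamma_0).$$

Since $\alpha$ is concave and $\alpha(0)<0$, its zeros have the same sign. If they were negative, then $v(Q-\gamma_0)>1$. As $(z_n)$ was arbitrary, we would have $M(z-d)\ge M(z)$ for all very negative $z$. This is impossible because $M>0$ and $M(-\infty)=0$. So the zeros are positive, and $c\ge c(\mu)$.

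Let $c>c(\mu)$. Then $v(Q+\gamma_0)\ge e^{\lambda d}$, so $\liminf_{z\to-\infty}M(z+d)/M(z)\ge e^{\lambda d}$. As $\nu/2<\lambda$, this gives $u\le Ce^{\nu\xi/2}$. Hence

$$|(\mathcal P-\mu)u|\le Ku^2\le CE_\nu.$$

Let $v^{t_0}\ge0$ solve $\mathcal Pv=\mu v$ for $t>t_0$, with initial value $u(t_0,\cdot)$. By comparison, $|u-v^{t_0}|\le CE_\nu/\alpha(\nu)$. Let $t_0\to-\infty$ along a subsequence. By Lemma 3, the limit of $v^{t_0}$ is $aE_\lambda+a'E_\Lambda$. It is $O(e^{\nu\xi})$ as $\xi\to+\infty$, so $a'=0$. ∎

Waves exist for $c\ge c(\eta)$ by [N1, Theorem 2.3]. With Lemma 4, this gives $c(\mu)\le c^*<\infty$.

Fix $c>c^*$ and a wave $\hat u$ of speed $\hat c<c$. Hats denote objects associated with $\hat c$.

**Step 1: a lower bound for the slower wave.** Let $\hat\Lambda>0$ be the largest zero of $\hat\alpha$. Since $\alpha(\hat\Lambda)=(c-\hat c)\hat\Lambda>0$, we can choose

$$\max\{\nu,\hat\Lambda\}<\beta'<\beta<\Lambda.$$

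Put $\kappa=-\hat\alpha(\beta')>0$. In a half-space $\{\hat\xi<-R_0\}$ we have

$$\mathcal P\hat u\ge(\mu-\kappa)\hat u,\qquad\mathcal P\hat E_{\beta'}=(\mu-\kappa)\hat E_{\beta'}.$$

Apply Lemma 1 there to $\varepsilon\hat E_{\beta'}-\hat u$, with $\varepsilon$ small and weight $\hat E_{\hat\Lambda}$. We obtain

$$m(z):=\inf_{\hat\xi\ge z}\hat u\ge C^{-1}e^{\beta'z}\qquad(z\le0).\tag{10}$$

**Step 2: barriers.** Put $r=E_\nu/E_\lambda$ and $\zeta_B=E_\lambda e^{-Br}$ for $B\geq1$. Direct computation gives

$$(\mathcal P-\mu)\zeta_B=-\big(B\alpha(\nu)r+B^2A\nabla r\cdot\nabla r\big)\zeta_B\le-B\alpha(\nu)r\zeta_B.\tag{11}$$

Define

$$r_y=e^{(\nu-\lambda)y}r,\qquad\theta_y=e^{\lambda y}E_\lambda e^{-Br_y}.$$

The family $(\theta_y)$ satisfies (2). Also $\theta_y\le Cr_y^{\,n}e^{-Br_y}$, where $n=\lambda/(\nu-\lambda)>1$. So $\theta_y\le Cr_y$ and $\theta_y\le CB^{-n}$, with $C$ independent of $y$ and $B$. By (11) and $|f(\cdot,u)-\mu u|\le Ku^2$, all the $\theta_y$ are subsolutions of (1) once $B$ is large.

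For $0<a\le\delta$ put $\bar u=a(E_\lambda+E_\nu)+\delta E_\beta$. On $\{\xi\le0\}$,

$$(\mathcal P-\mu)\bar u=a\alpha(\nu)E_\nu+\delta\alpha(\beta)E_\beta,\qquad\bar u^2\le C(a^2E_\nu+\delta^2E_\beta).$$

Fix $\delta$ so small that $\bar u$ is a supersolution there for every $a\le\delta$. Then make the following choices in order.

1. Translate $\hat u$ by a multiple of $\gamma_0$ so that $\hat u\le\delta/2$ on $\{\hat\xi\le d\}$. Estimate (10) still holds with a new constant.
2. Using (10) and $\beta>\beta'$, choose $R>0$ and then $a_0\in(0,\delta]$ so that $\bar u\le m(-R)$ on $\{\xi=-R\}$ whenever $a\le a_0$.
3. Increase $B$ so that $\theta_y\le m(-R)$ for all $y$.

Note that $m(-R)\le\min\{\delta/2,\min p\}$.

**Step 3: the family.** Let $u_y^{t_0}$ solve (1) for $t>t_0$, with the bounded Lipschitz initial value $\sup_{y'\le y}\theta_{y'}(t_0,\cdot)$. By comparison,

$$\sup_{y'\le y}\theta_{y'}\le u_y^{t_0}\le p.$$

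Hence $u_y^{t_0}$ increases as $t_0\to-\infty$, to an entire solution $U_y\ge\theta_y$. The family $(U_y)$ is nondecreasing and satisfies (2).

Let $a=e^{\lambda y}\le a_0$ and $u=u_y^{t_0}$. Suppose that $u\le\delta$ on $\{\xi=0\}$ for $t_0\le t\le t_1$, as is true for $t_1=t_0$. During these times, comparison gives $u\le\bar u$ on $\{\xi\le0\}$. In particular $u\le m(-R)$ on $\{\xi=-R\}$.

Let $j$ be the least integer with $jd\ge(c-\hat c)t_1$. On $\{\xi\ge-R,\ t\le t_1\}$ we have

$$\hat\xi+jd=\xi-(c-\hat c)t+jd\ge-R,$$

so $\hat u(\cdot+j\gamma_0)\ge m(-R)$ there. A second comparison gives $u\le\hat u(\cdot+j\gamma_0)$ on $\{\xi\ge-R,\ t_0\le t\le t_1\}$. At $t=t_1$ and $\xi=0$ we have $\hat\xi+jd<d$, and therefore $u\le\delta/2$.

Since $u$ is uniformly continuous, the bound $u\le\delta$ on $\{\xi=0\}$ thus persists for all time. Consequently

$$\theta_y\le U_y\le\bar u\quad\text{on }\{\xi\le0\},\qquad\text{whenever }a=e^{\lambda y}\le a_0.$$

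This gives $|U_y-e^{\lambda y}E_\lambda|\le Ce^{\nu(\xi+y)}$ for $y$ in an interval of length $d$. On $\{\xi\geq0\}$ the estimate is trivial. By (2) it extends to all $y$, which is (3).

The limits $U_{\pm\infty}$ are periodic solutions. By (3), $U_{-\infty}=0$. Since $U_{+\infty}>0$, (M) gives $U_{+\infty}=p$.

**Step 4: the speed $c^*$.** Take monotone fronts $U^n$ with speeds $c_n\downarrow c^*$. Shift them so that $U^n_{-1}(O)\le p(O)/2\le U^n_1(O)$. Along a subsequence, $U^n_\sigma$ converges for every $\sigma\in\mathbb Q$. Put

$$U_y=\inf_{\sigma\in\mathbb Q,\ \sigma>y}\ \lim_nU_\sigma^n.$$

These are entire solutions, nondecreasing in $y$. Let $\xi$ now refer to $c^*$. If $\sigma+\xi(\gamma)<\sigma'$, then $U^n_\sigma(\cdot+\gamma)\le U^n_{\sigma'}$ for large $n$. So $U_y(\cdot+\gamma)\le U_{y+\xi(\gamma)}$, and using $-\gamma$ gives (2). The normalization and (M) give $U_{-\infty}=0$ and $U_{+\infty}=p$.

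No front has speed below $c^*$, since a front yields waves of the same speed. ∎

## 6. Classification and differentiability: proof of Theorem 2(b), (c)

Assume (M), (S) and $c>c^*$. Let $\mathcal V$ be the set of potentials $V[u,v]$ with $U_{-1}\le u,v\le U_{d+1}$. Uniformly over $\mathcal V$,

$$|V-\mu|\le C\min\{1,e^{\lambda\xi}\}\le C'r,\qquad V-f_u(\cdot,p)\to0\ \text{ as }\xi\to+\infty.$$

Using a cutoff in $\xi$, let $\rho>0$ equal $E_\nu$ for $\xi\le-1$ and $\chi$ for $\xi\ge1$. Let $\zeta=\zeta_B$ with $B$ large. By these bounds and (11), there are $\kappa,C_1>0$ and a strip $S=\{|\xi|\le R\}$, with $R\geq1$, such that

$$\mathcal P\rho\ge(V+\kappa-C_1\mathbf 1_S)\rho,\qquad\mathcal P\zeta\le(V-r)\zeta\qquad(V\in\mathcal V).\tag{12}$$

Call $V$ *nondegenerate* if $v=0$ is the only entire solution of $\mathcal Pv=Vv$ with $v/\rho$ bounded.

**Lemma 5.** If $c>c(\bar\mu)$, then every $V\in\mathcal V$ is nondegenerate, and $\phi$ is continuous.

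*Proof.* Choose $s>0$ with $\bar\kappa:=k_{\bar\mu}(s)+cs>0$, and let $\bar E$ be the function $E_s$ for $b=\bar\mu$. Since $V\le\bar\mu$, we have $\mathcal P\bar E\ge(V+\bar\kappa)\bar E$.

Let $\mathcal Pv=Vv$ and $|v|\le C\rho$. Then $|v|\le C'\bar E$ on $\{\xi\ge-R\}$. Lemma 1, applied to $\pm v-C'\bar E$ with weight $\rho$, extends this bound to $\{\xi<-R\}$. Lemma 1 in the whole space, with weight $\bar E$, then gives $v=0$.

By (3), this applies to $v=U_{y+0}-U_{y-0}$ for $y\in[0,d]$. Continuity follows from (2). ∎

### 6.1 Proof of (b)

By Theorem 1 or Lemma 5, $\phi$ is uniformly continuous. Let $u$ be a wave, let $a=a(u)$ be given by Lemma 4, and let $e^{\lambda y_0}>a$. Choose $R'$ so that $u\le\delta_0$ on $\{\xi\le-R'\}$ and $U_{y_0}\ge p-\delta_0$ on $\{\xi\ge R'\}$.

Let $y\ge y_0$ be minimal such that $u\le U_y$ on $\{|\xi|\le R'\}$. It exists because $p-u$ has positive infimum there. By (3) and Lemma 4,

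$$U_y-u\ge(e^{\lambda y}-a)E_\lambda-CE_\nu.$$

So Lemma 2 gives $u\le U_y$ everywhere. The same inequality shows that $U_y-u$ has positive infimum on some hyperplane $\{\xi=z\}$, and hence on every strip by (5). Minimality and uniform continuity force $y=y_0$.

Thus $u\le U_y$ whenever $e^{\lambda y}>a$. Since $u\not\equiv0$, it follows that $a>0$. The symmetric argument gives $u\ge U_y$ whenever $e^{\lambda y}<a$. Hence $u=U_y$ with $e^{\lambda y}=a$.

Now let $c$ be nonresonant and let $\tilde\phi$ be any pulsating front. For almost every $y$ we have $\tilde U_y=U_{H(y)}$ for a unique $H(y)$. The function $H$ is measurable, because the integral of $U_y$ over a fixed ball is continuous and strictly increasing in $y$. By (2), $H(y)-y$ is invariant under the dense group $\xi(\Gamma)$. So it is constant almost everywhere. ∎

### 6.2 Difference quotients

For $y\in[0,d]$ and $0<|h|\le1$, put

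$$W=\frac{U_{y+h}-U_y}h\ge0,\qquad a=\frac{e^{\lambda(y+h)}-e^{\lambda y}}h,\qquad V=V[U_y,U_{y+h}]\in\mathcal V.$$

Then $\mathcal PW=VW$, and $a$ lies between two positive constants. We claim that, with $C$ independent of $y$ and $h$,

$$a\zeta\le W\le aE_\lambda\mathbf 1_{\{\xi\le0\}}+C\Big(1+\sup_SW\Big)\rho.\tag{13}$$

By (3), we already have $|W-aE_\lambda|\le CE_\nu/|h|$.

For the lower bound, let $0<a'<a$ and $w=a'\zeta-W$. Then $w<0$ for very negative $\xi$. By (5), $W\ge C_h^{-1}e^{-C|\xi|}$, while $\zeta$ decays faster than any exponential as $\xi\to+\infty$. So $\{w>0\}$ lies in a strip, on which $r\ge\kappa'>0$ and $w/W$ is bounded. By (12), $\mathcal Pw\le(V-\kappa')w$ where $w>0$. Lemma 1 with weight $W$ gives $w\le0$. Let $a'\uparrow a$.

For the upper bound, note that on $\{\xi<-R\}$,

$$(\mathcal P-V)(W-aE_\lambda)=a(V-\mu)E_\lambda\le C\rho.$$

For a large fixed $C_2$, apply Lemma 1 with weight $\rho$ to $W-aE_\lambda-C_2(1+\sup_SW)\rho$ on $\{\xi<-R\}$, and to $W-C_2(\sup_SW)\rho$ on $\{\xi>R\}$. On $S$ the bound is trivial. This proves (13).

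**Lemma 6.** If $c$ is nonresonant and $e$ is rational, then $V_0=f_u(\cdot,U_y)$ is nondegenerate for each $y\in[0,d]$.

*Proof.* Take $h\in(0,1]$ and put $J(t)=\sup\{W(t,x):(t,x)\in S\}$. We first bound the time average of $J$ independently of $h$.

The function

$$F(z)=\frac{U_{y+z+h}(O)-U_{y+z}(O)}h$$

is continuous and nonnegative, has integral $p(O)$, and satisfies $W(\gamma)=F(\xi(\gamma))$. Each point of $S$ with $nT\le t\le(n+1)T$ is at bounded distance from some $\gamma\in\Gamma$ with time component $(n+2)T$. This $\gamma$ satisfies $\xi(\gamma)\in(n+2)cT+d\mathbb Z$ and $|\xi(\gamma)|\le R'$, for a fixed $R'$. So (4) gives, for these $t$,

$$J(t)\le C\,G\big((n+2)cT\big),\qquad G(z):=\sum_{j\in\mathbb Z}\big(F\mathbf 1_{[-R',R']}\big)(z+jd).$$

The function $G$ is $d$-periodic and Riemann integrable, with $\int_0^dG\le p(O)$. Since $cT/d$ is irrational, Weyl's equidistribution theorem yields

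$$\limsup_{t_0\to-\infty}\frac1{|t_0|}\int_{t_0}^0J\le C_3,\tag{14}$$

with $C_3$ independent of $h$.

Let $\tilde W=W-\frac a2\zeta$. By (13), $W/2\le\tilde W\le W$. On $S$ we have $\frac a2r\zeta\ge\tau$, for some $\tau>0$ independent of $h$. So by (12),

$$\mathcal P\tilde W\ge\big(V+\tau J^{-1}\mathbf 1_S\big)\tilde W.$$

For $0<\varepsilon\le\frac12$ put $Z=\tilde W^{1-\varepsilon}\rho^\varepsilon$. The expression

$$\mathcal Pu/u=\mathcal P\log u-A\nabla\log u\cdot\nabla\log u$$

is concave in $\log u$. Hence, with $C_4=C_1^2/(2\tau)$,

$$\frac{\mathcal PZ}Z\ge V+\varepsilon\kappa+\Big(\frac\tau{2J}-C_1\varepsilon\Big)\mathbf 1_S\ge V+\varepsilon\kappa-C_4\varepsilon^2J\,\mathbf 1_S.$$

First fix $\varepsilon$ with $C_3C_4\varepsilon\le\kappa/4$. Then, by the uniform continuity of $\phi$, fix $h$ with $|V-V_0|\le\varepsilon\kappa/2$. We obtain

$$\mathcal PZ\ge\big(V_0+\tfrac12\varepsilon\kappa-C_4\varepsilon^2J\,\mathbf 1_S\big)Z.$$

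Let $\mathcal Pv=V_0v$ and $|v|\le C\rho$. Since $\inf_SZ>0$, we have $|v|\le C'Z$ on $S$. Outside $S$, $Z$ is a supersolution, so Lemma 1 with weight $\rho$ gives $|v|\le C'Z$ everywhere. By comparison, for $t\ge t_0$,

$$|v|\le C'Z\exp\Big(-\int_{t_0}^t\big(\tfrac12\varepsilon\kappa-C_4\varepsilon^2J\big)\Big).$$

By (14), the right side tends to $0$ as $t_0\to-\infty$. ∎

### 6.3 Proof of (c)

In both cases of (c), $\phi$ is continuous and $f_u(\cdot,U_y)$ is nondegenerate for $y\in[0,d]$.

Suppose that $M_n:=\sup_SW_n\to\infty$ for some parameters $(y_n,h_n)$. Then $h_n\to0$. Choose $X_n\in S$ with $W_n(X_n)\ge M_n/2$. Choose $\gamma_n\in\Gamma$ with $X_n-\gamma_n$ bounded and $y_n+\xi(\gamma_n)\in[0,d]$. By (13), along a subsequence,

$$y_n+\xi(\gamma_n)\to y,\qquad W_n(\cdot+\gamma_n)/M_n\to v,$$

where $v\not\equiv0$, $0\le v\le C\rho$ and $\mathcal Pv=f_u(\cdot,U_y)v$. This contradicts nondegeneracy.

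So by (13) the quotients $W$ are uniformly bounded. Since $\zeta\ge E_\lambda-BE_\nu$, they also satisfy $|W-aE_\lambda|\le CE_\nu$ on $\{\xi\le0\}$, uniformly.

Let $y_n\to y$ in $[0,d]$ and $h_n\to0$. Every subsequential limit of $W_n$ is a bounded solution of $\mathcal Pv=f_u(\cdot,U_y)v$ that equals $\lambda e^{\lambda y}E_\lambda+O(E_\nu)$ on $\{\xi\le0\}$. Two such solutions differ by $O(\rho)$, so they coincide.

Therefore $\partial_yU_y$ exists, is bounded, is continuous in $(y,X)$, and is at least $\lambda e^{\lambda y}\zeta>0$ for $y\in[0,d]$. By (2), it is bounded, continuous and positive for all $y$. Schauder estimates give the boundedness and joint continuity of $\partial_tU_y$ and $\nabla_xU_y$. The conclusion follows from $\phi(z,X)=U_{z-\xi(X)}(X)$. ∎

## 7. Resonance: proof of Theorem 3

Since $e$ is rational and $c$ is resonant, $\xi(\Gamma)=\ell\mathbb Z$ for some $\ell>0$. The group $\Gamma_0=\Gamma\cap\ker\xi$ has rank $N$, so strips are compact modulo $\Gamma_0$. It contains an element with nonzero time component.

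Put

$$\Lambda=\frac{2c}3,\qquad\Phi(z)=\frac1{1+e^{-\Lambda z}},\qquad g(u)=\frac{\Lambda^2}2u(1-u)(1+4u).$$

Then $c\Phi'-\Phi''=g(\Phi)$. This is the explicit pushed front of Hadeler and Rothe [HaR]. Take any $\vartheta\in C_c^\infty(0,1)$ with $\vartheta\ge0$ and $\vartheta\not\equiv0$, and define

$$f(t,x,u)=g(u)+\vartheta(u)\sin^2\Big(\frac\pi\ell\big(\Phi^{-1}(u)-x\cdot e-ct\big)\Big).$$

This $f$ is smooth and periodic and has the stated signs. Conditions (M) and (S) hold with $p\equiv1$; for (M), evaluate the equation at a minimum of a positive periodic solution. Moreover

$$\alpha(s)=-(s-\Lambda/2)(s-\Lambda),$$

so $c>c(\mu)$ and $\lambda=\Lambda/2$.

The functions $\Phi_\sigma=\Phi(\xi+\sigma)$ satisfy

$$(\partial_t-\Delta)\Phi_\sigma-f(\cdot,\Phi_\sigma)=-\vartheta(\Phi_\sigma)\sin^2(\pi\sigma/\ell).$$

So they are all subsolutions, and they are solutions exactly when $\sigma\in\ell\mathbb Z$. In particular $c\ge c^*$.

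Let $\phi$ be any pulsating front of speed $c$, and let $y$ be such that $u=U_y$ is a solution. Then $u$ is a $\Gamma_0$-invariant wave. Choose $\sigma_1$ with $\Phi(\sigma_1)>u(O)$. Choose $R>0$ with $\Phi_{\sigma_1}\le\delta_0$ on $\{\xi\le-R\}$ and $u\ge1-\delta_0$ on $\{\xi\ge R\}$.

Let $\sigma<\sigma_1$ be maximal such that $\Phi_\sigma\le u$ on $\{|\xi|\le R\}$. By compactness, equality holds at some point. Since $\nu<\Lambda$, we have $\Phi_\sigma\le CE_\nu$, so Lemma 2 gives $\Phi_\sigma\le u$ everywhere. The strong maximum principle gives equality at all earlier times. By $\Gamma_0$-invariance, $u\equiv\Phi_\sigma$. Hence $\sigma\in\ell\mathbb Z$, and

$$U_y\in\{\Phi_\sigma:\sigma\in\ell\mathbb Z\}\quad\text{for almost every }y.\tag{15}$$

If $\phi$ were continuous, then $y\mapsto\phi(y,O)$ would take values in $(\Phi(0),\Phi(\ell))$ on a nonempty open set. This contradicts (15).

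Finally, if $c>c^*$, Theorem 2(a) would give a front decaying like $e^{\Lambda z/2}$, again contradicting (15). So $c=c^*$. ∎

Since $\vartheta$ may be arbitrarily small, such examples occur arbitrarily close to a homogeneous equation.

## 8. Limits of the results

We require $f_u$ to be Lipschitz on $[0,p]$, which is more regularity than [N1] assumes. The following questions are not settled here.

- Are the continuous fronts of Theorem 1 Lipschitz at $c=c^*$, or in irrational directions when $c^*<c\le c(\bar\mu)$?
- Are there continuous fronts at the resonant speeds in $(c^*,c(\bar\mu)]$?
- Is every pulsating front at a nonresonant minimal speed monotone?
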